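# A short proof of the patience bounds for ergodic mean-payoff games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Ibsen-Jensen's main theorem on ergodic concurrent mean-payoff games says that exponential patience is sufficient and necessary for near-optimal stationary strategies. We give a short, self-contained proof of both halves, with better bounds. For the upper bound, we discount at rate $1/q$ and round to multiples of $1/q$. For the lower bound, we make the Big Match ergodic and compute one ratio. This example also replaces the original one, whose analysis contains an error. A separate final section shows that our exponents are exact.

## 1. Introduction

### Definitions

A game has a set $S$ of $n$ states. At time $t$, in state $s_t$, two players simultaneously choose among at most $m$ actions each. The state and the actions $a,b$ determine a reward $R_t=R(s_t,a,b)\in[0,1]$ and the law $P(\cdot\mid s_t,a,b)$ of $s_{t+1}$. Let $\delta$ be the least positive transition probability. Let $r$ be the number of *random* states, meaning those where some action pair has more than one possible successor.

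Strategies may be randomized and may depend on the history. A strategy of Player 1 *guarantees* $w\in\mathbb R^S$ if
$$\mathbb E\Big[\liminf_{N\to\infty}\frac1N\sum_{t<N}R_t\Big]\ge w(s_0)$$
for every initial state and every opposing strategy. For Player 2, use $\limsup$ and $\le$. The *value* $v^*$ is the vector that both players can guarantee up to an arbitrarily small error. A strategy is *$\varepsilon$-optimal* if it guarantees $v^*$ up to $\varepsilon$.

A *stationary* strategy depends only on the current state. Its *patience* is the inverse of the least positive probability it uses.

Following [1], a set $C$ is an *ergodic component* if, from any state of $C$ and under any strategies, every state of $C$ is almost surely visited infinitely often. The game is *ergodic* if $S$ is such a component. It is *almost-sure ergodic* if, from any state and under any strategies, the union $Z$ of the components is reached almost surely.

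### Previous results

The main theorem of Chatterjee and Ibsen-Jensen [1, Theorem 11] has two parts.

- Every almost-sure ergodic game has an $\varepsilon$-optimal stationary strategy of patience at most $\lceil 4mn^2\delta^{-r}/\varepsilon\rceil$.
- For each odd $n\ge9$, $r=n-5$ and $0<\delta<1/(2n)$, there is an ergodic game in which every $\frac1{48}$-optimal stationary strategy has patience at least $\frac12\delta^{-r/4}$.

Their upper bound starts from the optimal strategies of Hoffman and Karp [2]. It uses positional best replies, two coupling arguments, a comparison of state frequencies and an inductive rounding lemma. Their lower bound takes four further lemmas; the appendix explains why that example does not work.

Later work gives algorithms for related classes of games [3, 4] and places value approximation for general games in TFNP [5]. I know of no other proof of the patience theorem, and of no improvement of its exponents.

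### What is new

**Theorem 1.**

**(a)** In an almost-sure ergodic game, for every $\varepsilon>0$ and every integer $q\ge 4mn\delta^{-r}/\varepsilon$, each player has an $\varepsilon$-optimal stationary strategy whose probabilities are multiples of $1/q$. In particular, its patience is at most $q$.

**(b)** For all $n>r\ge3$ and $0<\delta\le1/(2n)$, there is an ergodic game with these parameters and $m=2$ in which every $\frac1{26}$-optimal stationary strategy of Player 1 has patience greater than $\frac12\delta^{-\lfloor r/3\rfloor}$.

This contains the theorem of [1]. Part (a) saves a factor $n$, and it has the rounded form used for the FNP bound in [1]. Part (b) implies their lower bound because $\lfloor r/3\rfloor\ge r/4$ for $r=4$, $r=6$ and all $r\ge8$.

Sections 2 and 3 are the entire proof. They use no coupling and no prior theory of mean-payoff games; even the existence of the value comes out of the argument. Section 4 is a supplement. It shows that the true exponent is $\lfloor r/3\rfloor$ for ergodic games and $r$ for almost-sure ergodic games.

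### Tools and credit

Write $\mathbb E_t$ for expectation given the history up to $s_t$. Besides the minimax theorem and Banach's fixed point theorem, the proof of Theorem 1 uses three textbook facts.

- **(F1) Optional stopping.** Let $f:S\to\mathbb R$ and let $T$ be a stopping time of finite mean. If $\mathbb E_tf(s_{t+1})\ge f(s_t)-c$ whenever $t<T$, then $\mathbb Ef(s_T)\ge f(s_0)-c\,\mathbb ET$.
- **(F2) Strong law for martingales.** If the $Y_t$ are uniformly bounded and $Y_t$ is determined by the history up to $s_{t+1}$, then $\frac1N\sum_{t<N}(Y_t-\mathbb E_tY_t)\to0$ almost surely.
- **(F3) Renewal-reward.** In a finite irreducible Markov chain, the long-run average reward almost surely equals the mean reward of an excursion from a fixed state divided by its mean length.

Several ingredients are known. The discounted equation is Shapley's [6]. Bounding differences of discounted values by hitting times is standard for one player [7]; see also [8], which treats transient states. Lemma 2 is the usual attractor argument and is essentially [1, Lemma 2]. Our example combines the Big Match [9, 10] with the ladder gadget used in [1].

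## 2. The upper bound

**Lemma 2.** Let $U\subseteq S$ contain $k$ random states. Suppose that play leaves $U$ almost surely, from every state and under all strategies. Then the mean time to leave $U$ is always at most $n\delta^{-k}$.

*Proof.* Every nonempty $W\subseteq U$ has a state at which every action pair leaves $W$ with positive probability, since otherwise the players could stay in $W$ forever. Removing such states one at a time lists $U$ as $u_1,u_2,\dots$, so that every action pair at $u_i$ can lead out of $U$ or to a smaller index. Such a move has probability at least $\delta$, and probability $1$ if $u_i$ is not random. A run of such moves repeats no state. Hence, after any history, play leaves $U$ within $n$ steps with probability at least $\delta^k$. ∎

Fix an almost-sure ergodic game and put $H=n\delta^{-r}\ge1$. For $z\in Z$, let $C_z$ be the set of states reachable from $z$. Play cannot leave $C_z$. From any state of $C_z$ it reaches $z$ almost surely; otherwise the players could, with positive probability, go from $z$ to that state and never return. So by Lemma 2, under all strategies,

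$$\text{the mean times to reach } Z \text{ from anywhere, and } z \text{ from } C_z, \text{ are at most } H. \tag{1}$$

Fix $\lambda\in(0,1]$. For $v\in[0,1]^S$ consider the matrix games
$$M_s(a,b)=\lambda R(s,a,b)+(1-\lambda)\sum_{s'}P(s'\mid s,a,b)\,v(s').$$
The map $v\mapsto(\operatorname{val}M_s)_{s\in S}$ is a $(1-\lambda)$-contraction of $[0,1]^S$ in the maximum norm. Let $v$ be its fixed point, and let $x(s)$ be an optimal mixed action of Player 1 in $M_s$.

**Proposition 3.** Let $\sigma$ be a stationary strategy such that each $\sigma(s)$ is obtained from $x(s)$ by moving probability mass at most $\eta$. Then $\sigma$ guarantees $v-(2\lambda+4\eta)H$.

*Proof.* Put
$$Y_t=\big[v(s_{t+1})-v(s_t)\big]+\lambda\big[R_t-v(s_{t+1})\big].$$
The second term has absolute value at most $\lambda$. If the players use mixed actions $\alpha,\beta$ at time $t$, then
$$\mathbb E_tY_t=M_{s_t}(\alpha,\beta)-\operatorname{val}M_{s_t}.$$

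*Step 1: $v$ is nearly constant on $C_z$.* Let both players play optimally in every $M_s$. Then $\mathbb E_tY_t=0$, so $|\mathbb E_tv(s_{t+1})-v(s_t)|\le\lambda$. By (1) and (F1), applied to $\pm v$,
$$|v(s)-v(z)|\le\lambda H\qquad(z\in Z,\ s\in C_z). \tag{2}$$

From now on, let $\sigma$ face an arbitrary strategy, and let $T$ be the first time in $Z$. Moving mass $\eta$ changes the payoff in a matrix game by at most $\eta$ times the range of its entries. Therefore
$$\mathbb E_tY_t\ge-\eta\,(\max M_{s_t}-\min M_{s_t}). \tag{3}$$

*Step 2: before $T$.* All entries lie in $[0,1]$, so (3) gives $\mathbb E_tv(s_{t+1})\ge v(s_t)-\eta-\lambda$. By (1) and (F1),
$$\mathbb Ev(s_T)\ge v(s_0)-(\eta+\lambda)H. \tag{4}$$

*Step 3: after $T$.* Play stays in $C_{s_T}$. There, by (2), the entries of each $M_s$ have range at most $\lambda+2\lambda H\le3\lambda H$. By (3) and (F2), almost surely
$$\liminf_N\frac1N\sum_{t<N}Y_t\ge-3\eta\lambda H.$$
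The first bracket in $Y_t$ telescopes and does not affect this limit. Divide by $\lambda$ and use (2) again:
$$\liminf_N\frac1N\sum_{t<N}R_t\ge v(s_T)-\lambda H-3\eta H .$$
Now take expectations and apply (4). ∎

**Proof of Theorem 1(a).** With $\eta=0$, Proposition 3 shows that Player 1 can guarantee $v-2\lambda H$. Exchanging the players and replacing $R$ by $1-R$ shows that Player 2 can guarantee $v+2\lambda H$. Since $\lambda$ is arbitrary, the value exists, and $v^*\le v+2\lambda H$. So the strategy $\sigma$ of Proposition 3 is $4(\lambda+\eta)H$-optimal.

Take $\lambda=1/q$. In each $x(s)$, round all probabilities but one down to multiples of $1/q$, and give the excess to the remaining action. This moves mass at most $\eta=(m-1)/q$. The error is at most $4mH/q\le\varepsilon$. The same argument applies to Player 2. ∎

## 3. The lower bound

**Proof of Theorem 1(b).** We use rewards in $[-1,1]$. The rescaling $R\mapsto(1+R)/2$ halves all errors, so we must consider $\frac1{13}$-optimal strategies. Put $k=\lfloor r/3\rfloor$, and note that $\delta\le\frac18$.

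*The game.* There is a state $c$, and there are three *ladders* $(j,1),\dots,(j,k)$ for $j=-1,0,1$. Ladders $\pm1$ are called *traps*. Write $o=(0,1)$. Only $c$ offers choices: Player 2 picks a sign $j=\pm1$, and Player 1 picks *wait* or *jump*.

| State | Reward | Next state |
|---|---|---|
| $c$, wait | $j$ | $o$ |
| $c$, jump | $0$ | $(-j,1)$ |
| $(\pm1,i)$ | $\pm1$ | $(\pm1,i+1)$ with probability $\delta$, otherwise $(\pm1,1)$ |
| $(0,i)$, $i<k$ | $0$ | $(0,i+1)$ with probability $\delta$, otherwise $c$ |
| $(0,k)$ | $0$ | $(1,1)$ and $(-1,1)$ with probability $\delta$ each, otherwise $c$ |

Here $(\pm1,k+1)$ denotes the start of one common *corridor*, which serves only to adjust $n$ and $r$. It is a path with reward $0$ that runs through the remaining $n-3k-1$ states, if any, and ends at $o$. Give $r-3k$ of these states a self-loop of probability $\delta$.

The game has the required parameters. It is ergodic: $o$ is always reached almost surely, and from $o$ every state can be reached along a path on which nobody has a choice.

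*Mean times.* One attempt to climb a ladder succeeds with probability $\theta=\delta^k$ in a trap. On any of the three ladders, an attempt has mean length
$$\ell=1+\delta+\dots+\delta^{k-1}\le\tfrac87.$$
The mean time $L$ spent in a trap satisfies $L=\ell+(1-\theta)L$, so $L=\ell/\theta$. The mean time $D$ spent in the corridor satisfies $D\le2n\le1/\delta\le L$.

*The payoff.* Let Player 1 jump with probability $p$, and put $y=p(L+1)$. Let Player 2 play a stationary strategy whose sign has mean $\bar\jmath$.

An excursion from $o$ leaves ladder $0$ for each trap with probability $\theta$, and these two contributions to the reward cancel. Otherwise it goes to $c$. Its mean reward is therefore
$$(1-2\theta)\,\bar\jmath\,(1-p-pL)=(1-2\theta)\,\bar\jmath\,(1-y).$$
Its mean length is
$$\ell+2\theta(L+D)+(1-2\theta)\big(1+p(L+D)\big)\le5\ell+(1-2\theta)(1+2y)<(1-2\theta)(9+2y),$$
because $5\ell<6\le8(1-2\theta)$. By (F3), the payoff is the ratio of these two means.

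*Conclusion.* The choice $y=1$ earns $0$ against every stationary strategy. By part (a), Player 2 has stationary $\varepsilon$-optimal strategies for all $\varepsilon>0$. So the value is at least $0$.

If $y=0$ or $y\ge2$, then one of the two signs makes the payoff less than
$$-\frac{|1-y|}{9+2y}\le-\frac1{13}.$$
A $\frac1{13}$-optimal stationary strategy thus has $0<y<2$. Hence $0<p<2/L\le2\delta^k$. ∎

This completes the proof of Theorem 1.

## 4. Supplement: the exponents are exact

**Theorem 4.**

**(a)** For $0<\varepsilon\le1$, every ergodic game has an $\varepsilon$-optimal stationary strategy of patience at most $18mn^2\delta^{-\lfloor r/3\rfloor}/\varepsilon$.

**(b)** For each $r\ge2$, there is an almost-sure ergodic game with $n=r+3$, $m=r$ and $\delta=\frac12$ in which every $\frac1{2r}$-optimal stationary strategy of Player 1 has patience greater than $\delta^{-r}/6$.

So both exponents in Theorem 1 are best possible for their classes, up to factors polynomial in $n$, $m$ and $1/\varepsilon$.

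**Proof of (a).** Here we use two classical facts about ergodic games [2]. First, the value is a constant $g$, and there is $h\in\mathbb R^S$ with $h(s)=\operatorname{val}A_s$ for all $s$, where
$$A_s(a,b)=R(s,a,b)-g+\sum_{s'}P(s'\mid s,a,b)\,h(s').$$
Second, every stationary strategy has a stationary best reply. Put
$$K=n\delta^{-\lfloor r/3\rfloor},\qquad \eta=\frac{\varepsilon}{9nK},\qquad d(s)=\min\{h(s)-\min h,\ \max h-h(s)\}.$$

*The strategy.* Let $x$ be optimal for Player 1 in $A_s$. The entries of $A_s$ lie in $[\min h-1,\max h+1]$.

- If $d(s)=h(s)-\min h$, let $\sigma(s)$ be $(1-\eta)x$ plus $\eta$ times the uniform distribution.
- Otherwise, delete the actions of probability below $\eta/(2m)$ and renormalize. Then $\sigma(s)\le(1+\eta)x$ coordinatewise.

The patience is at most $2m/\eta$, as required. In both cases
$$A_s(\sigma(s),b)\ge h(s)-\eta\,(1+d(s))\quad\text{for all } b. \tag{5}$$
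In the first case this follows from the lower bound on the entries. In the second, apply $\sigma(s)\le(1+\eta)x$ to the nonnegative matrix $\max h+1-A_s$.

*The loss.* Fix a stationary best reply to $\sigma$. Let $Q$, $\pi$ and $\rho$ be the resulting transition matrix, stationary distribution and vector of mean rewards. Put
$$\xi=\rho-g+Qh-h,\qquad \Lambda=\eta\,(1+\pi d).$$
By (5), the negative part of $\xi$ satisfies $\pi\xi^-\le\Lambda$. The loss of $\sigma$ is $g-\pi\rho=-\pi\xi\le\Lambda$.

We may assume that the loss is positive. Then $\pi|\xi|\le2\Lambda$, so the function $f=|Qh-h|$ satisfies $\pi f\le\kappa$, where $\kappa=1+2\Lambda$.

*Claim: $\pi(s)d(s)\le2\kappa K$ for every $s$.* Assume $d(s)>0$, and split $S$ into three nonempty sets:
$$S_-=\{h\le h(s)-d(s)/2\},\qquad S_+=\{h\ge h(s)+d(s)/2\},\qquad S_0=S\setminus(S_-\cup S_+).$$
One of them has at most $\lfloor r/3\rfloor$ random states. By Lemma 2, it is left in mean time at most $K$ under all strategies.

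Suppose this set is $S_-$. Start at a minimizer of $h$, and let both players play optimally in the matrices $A$. The drift of $h$ is at most $1$ per step in absolute value, and $h$ has risen by at least $d(s)/2$ on leaving $S_-$. By (F1), $d(s)\le2K$, which gives the claim. The case of $S_+$ is symmetric.

Suppose this set is $S_0$. Let $\alpha$ be the probability that an excursion of $Q$ from $s$ leaves $S_0$. The mean number of visits to $s$ before leaving $S_0$ is $1/\alpha$, so $\alpha\ge1/K$. From any $u\notin S_0$, optional stopping shows that the mean sum of $f$ until $s$ is reached is at least $|h(u)-h(s)|\ge d(s)/2$. The mean sum of $f$ over a whole excursion is $\pi f/\pi(s)$. Hence $\kappa/\pi(s)\ge d(s)/(2K)$, which proves the claim.

Summing the claim over $s$ gives
$$\Lambda\le\eta\,(1+2n\kappa K)\le3\eta nK\kappa=\frac\varepsilon3(1+2\Lambda)\le\frac\varepsilon3+\frac23\Lambda .$$
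Thus $\Lambda\le\varepsilon$. ∎

**Proof of (b).** We add a ladder to the one-state generalized Purgatory game of [11]. There are two absorbing states, *win* and *lose*, with rewards $1$ and $0$. All other rewards are $0$. At a state $c$, the players choose $a,b\in\{1,\dots,r\}$.

- If $a=b$, play moves to *win*.
- If $a>b$, play moves to *lose*.
- If $a<b$, play enters a path of $r$ states leading to *lose*. Each of these states advances with probability $\frac12$ and otherwise returns to $c$.

Absorption is almost sure under all strategies.

Let Player 1 choose $a$ with probability proportional to $2^{-a}$. Against any $b$, a visit to $c$ wins with weight $2^{-b}$ and loses with weight at most $\sum_{a>b}2^{-a}+2^{-r}=2^{-b}$. So $v^*(c)\ge\frac12$.

A $\frac1{2r}$-optimal distribution $x$ must therefore win with probability at least $w=\frac12(1-\frac1r)>0$ against each constant choice $b$. This forces $x_b>0$ and $x_b\ge w\sum_{a\ge b}x_a$ for every $b$. Each tail sum of $x$ is then at most $1-w$ times the previous one, so
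$$0<x_r\le(1-w)^{r-1}=2^{1-r}(1+1/r)^{r-1}<6\cdot2^{-r}.\qquad∎$$

## Appendix: why a new example is needed

Lemma 10 in the arXiv version of [1] computes the payoff of the game $G^k_\eta$ by averaging reward-to-length ratios over types of excursion. The payoff is instead the ratio of the overall means, as in (F3), and this changes the conclusion.

We use the notation of [1], where $k\ge2$, $\eta<\frac1{12}$ and the value is $\frac12$. Subtract $\frac12$ from all rewards. Let Player 1 play $i_1^c$ at $c$ and any fixed action at $\bar c$, and let Player 2 play a stationary best reply.

An excursion from the hub $a$ earns at least $-1$ if it passes through $c$, and at least $0$ if it passes through $\bar c$. Each of these cases has probability $\frac14$. The other excursions cancel by symmetry. So the mean reward of an excursion is at least $-\frac14$.

With probability $2k/(4k+4)\ge\frac13$, the excursion enters a ladder directly. It then lasts at least $(1-\eta)\eta^{-k}>132$ steps on average. So the mean length exceeds $44$.

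This pure strategy is therefore $\frac1{176}$-optimal, although its patience is $1$. The lower bound stated in [1] is nevertheless true, by Theorem 1(b). In our game, ladder $0$ makes involuntary visits to the traps rare enough that they do not dominate the payoff.
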